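\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{demo}[1]{\trivlist\item[\hskip\labelsep{\bf #1.}]}{$\Box$\endtrivlist}
\numberwithin{equation}{section}
\def\Z{\mathbb{Z}}
\def\F{\mathbb{F}}
\def\Des{\operatorname{Des}}

\title{Bounded strict partitions\\ and\\ equality of ribbon Schur $Q$-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a shifted skew diagram $D$ let $Q_D$ be its skew Schur $Q$-function.
When $D$ is a ribbon or a frayed ribbon with $n$ cells, we write $Q_D$ as a weighted sum over strict partitions with parts less than $n$, and study this sum modulo powers of $2$.
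We prove the conjecture of Gillespie and Salois that a frayed ribbon is determined by $Q_D$ up to antipodal reflection.
We show that a ribbon is determined by $Q_D$ up to rotation and transposition whenever $n$ is prime, and that for general $n$ the proportion of exceptions is exponentially small.
In the last section we construct a new family of equalities, which disproves the conjecture of Barekat and van Willigenburg on equal ribbon Schur $Q$-functions.
\end{abstract}

\section{Introduction}

For a shifted skew diagram $D$, taken up to translation, let $Q_D$ be the skew Schur $Q$-function of shape $D$.
A \emph{ribbon} is a connected diagram with at most one cell on each diagonal.
We walk along a ribbon with $n$ cells from south-west to north-east, writing $+$ for a step to the right and $-$ for a step up.
This identifies the ribbon with a word $w=(w_1,\dots,w_{n-1})$ in the letters $\pm1$, and we write $R_w$ for its $Q$-function.
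Let $w^r$ be the reversed word and put $w^t=-w^r$. These are the rotated and the transposed ribbon.
The four words $w$, $-w$, $w^r$, $w^t$ have the same $Q$-function, and we call them the \emph{obvious images} of $w$.

Billera, Thomas and van Willigenburg \cite{BTW} determined when two ribbons have the same ordinary Schur function.
Their answer uses the first of the two products
\[
\beta\circ Y=(Y,\beta_1,Y,\beta_2,Y,\dots),\qquad
\beta\bullet Y=(Y,\beta_1,Y^t,\beta_2,Y,\dots),
\]
each of which has one block for every cell of the ribbon $\beta$.
Barekat and van Willigenburg \cite{BW} introduced the second product and derived from it further equalities among the $R_w$.
They conjectured that the two products explain all equalities: if $R_w=R_v$, then $v$ should arise from a factorization of $w$ by rotating or transposing suitable factors.
Call $w$ \emph{indecomposable} if it is not of the form $\beta\circ Y$ or $\beta\bullet Y$ where $\beta$ and $Y$ both have at least two cells.
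For such $w$ the conjecture says that $R_w=R_v$ only if $v$ is an obvious image of $w$.

Gillespie and Salois \cite{GS} took up the simplest shifted diagrams which are not ordinary skew diagrams.
A \emph{frayed ribbon} is a connected shifted skew diagram with two cells on the main diagonal and at most one cell on each other diagonal.
For example, the ribbon $(+,-,+)$ and the frayed ribbon $(4,3,1)/(3)$ are
\[
\begin{matrix}&\square&\square\\ \square&\square&\end{matrix}
\qquad\text{and}\qquad
\begin{matrix}&&\square\\ \square&\square&\square\\ &\square&\end{matrix}\ .
\]
Reflection in an antidiagonal sends a frayed ribbon $D$ to a frayed ribbon $D^a$, its \emph{antipodal reflection}, and $Q_{D^a}=Q_D$.
Gillespie and Salois conjectured that there are no other equalities among frayed ribbons.
They proved this for several infinite families by means of the shifted Littlewood--Richardson rule.
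As far as we know, both conjectures have remained open.

In this paper we prove the conjecture of Gillespie and Salois (Theorem~\ref{th:frayed}).
We also prove the conjecture of Barekat and van Willigenburg for all ribbons with a prime number of cells, and for almost all ribbons of any large size (Theorem~\ref{th:prime} and Corollary~\ref{cor:generic}).

Our method has some resemblance to the work of Ishikawa and Zeng \cite{IZ} on the Andrews--Stanley partition function.
They sum, over the strict partitions with bounded parts, a weight which treats the odd-indexed and the even-indexed parts differently.
They then reduce sums over ordinary partitions to sums over strict ones by splitting off pairs of equal parts, as Boulet had done in the unbounded case.
Both devices have analogues here.
The function $R_w$ is a sum over bounded strict partitions whose parts alternate in parity (Theorem~\ref{th:sum}).
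Moreover, in a product of one-row $Q$-functions each pair of equal parts yields a factor $2$, so only strict partitions survive modulo $2$ (Lemma~\ref{lem:pairs}).

In the last section we show that the conjecture of Barekat and van Willigenburg is false in general.
A third product of ribbons gives counterexamples with $3d$ cells for every $d\ge4$ (Corollary~\ref{cor:counter}).
We do not obtain a complete list of the equalities $R_w=R_v$ for composite $n$.

\section{Preliminaries}

For the basic facts on $Q$-functions see \cite[III.8]{Ma}.
We use the alphabet $1'<1<2'<2<\cdots$ and put $x_{k'}=x_k$.
Write $\alpha\prec\beta$ if $\alpha<\beta$, or if $\alpha=\beta$ is unprimed.
A \emph{marked tableau} is a filling of $D$ such that $\alpha\prec\beta$ when $\beta$ is immediately to the right of $\alpha$, and $\alpha\not\prec\beta$ when $\beta$ is immediately above $\alpha$.
Then $Q_D$ is the sum, over all marked tableaux, of the product of the $x_\alpha$ over the entries $\alpha$.

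Let $q_m$ be the $Q$-function of a row of $m$ cells, and let $q_\gamma=q_{\gamma_1}q_{\gamma_2}\cdots$ for a composition $\gamma$.
The series $Q(z)=\sum_{m\ge0}q_mz^m$ satisfies $Q(z)Q(-z)=1$, that is,
\begin{equation}\label{eq:euler}
q_m^2=2\sum_{j=1}^m(-1)^{j-1}q_{m-j}q_{m+j}\qquad(m\ge1).
\end{equation}
The functions $q_1,q_3,q_5,\dots$ are algebraically independent.
The $q_\lambda$ with $\lambda$ strict form a $\Z$-basis of the ring $\Gamma=\Z[q_1,q_2,\dots]$.
We also put $P_m=q_m/2$ for $m\ge1$, $P_\gamma=P_{\gamma_1}P_{\gamma_2}\cdots$ and $\Omega=\Z[P_1,P_2,\dots]$.

\begin{lemma}\label{lem:pairs}
\begin{enumerate}
\item[(i)] If $\lambda$ contains $r$ disjoint pairs of equal parts, then $q_\lambda\in2^r\Gamma$.
\item[(ii)] In $\Omega/2\Omega$ we have $P_m^2=P_{2m}$, and the products $P_\lambda$ with $\lambda$ strict form a basis over $\F_2$.
\end{enumerate}
\end{lemma}
\begin{demo}{Proof}
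Part (i) follows from \eqref{eq:euler}. Dividing \eqref{eq:euler} by $4$ gives
\[
P_m^2=(-1)^{m-1}P_{2m}+2\sum_{j=1}^{m-1}(-1)^{j-1}P_{m-j}P_{m+j}.
\]
Hence $\Omega$ is the polynomial ring $\Z[P_1,P_3,P_5,\dots]$, and $P_{2^ek}\equiv P_k^{2^e}$ modulo $2$.
By writing the exponents in binary we see that each monomial in $P_1,P_3,\dots$ is congruent to exactly one $P_\lambda$ with $\lambda$ strict.
\end{demo}

Fix $n$. We regard a strict partition $\mu=(\mu_1,\dots,\mu_l)$ with $\mu_1<n$ as a subset of $\{1,\dots,n-1\}$, and put
\[
\gamma(\mu)=(n-\mu_1,\ \mu_1-\mu_2,\ \dots,\ \mu_{l-1}-\mu_l,\ \mu_l),\qquad \gamma(\emptyset)=(n).
\]
These are the sizes of the pieces into which a ribbon falls when the steps in $\mu$ are cut.
Let $\Des(w)=\{c:w_c=-1\}$.
For each step in $\Des(w)$, write the indicator of $\alpha\not\prec\beta$ as $1$ minus the indicator of $\alpha\prec\beta$.
Expanding the product, we get the well-known formula (cf.\ \cite{BW})
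\begin{equation}\label{eq:q}
R_w=(-1)^{|\Des(w)|}\sum_{\mu\subseteq\Des(w)}(-1)^{\ell(\mu)}q_{\gamma(\mu)}.
\end{equation}

There is a second expansion, in which the two letters play symmetric roles. Define $t_k$ by
\[
\sum_{k\ge1}t_kz^k=\frac{Q(z)-1}{Q(z)+1}.
\]
This series is odd, so $t_k=0$ for even $k$.
Since $q_k-2t_k$ is a polynomial in the earlier $t_j$, the functions $t_1,t_3,\dots$ are algebraically independent.
For any sequence of numbers $w=(w_1,\dots,w_{n-1})$ let
\[
G(w)=\sum_{\mu}w_{\mu_1}w_{\mu_2}\cdots w_{\mu_l}\,t_{\gamma(\mu)},
\]
where the sum runs over the strict partitions with parts less than $n$, and $t_\gamma=t_{\gamma_1}t_{\gamma_2}\cdots$.
Only those $\mu$ contribute whose parts are alternately odd and even, the smallest being odd, and whose length has the parity of $n-1$.
In particular
\begin{equation}\label{eq:Gsym}
G(w^r)=G(w),\qquad G(-w)=(-1)^{n-1}G(w).
\end{equation}

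\begin{theorem}\label{th:sum}
For every ribbon $w$ we have $R_w=2\,w_1w_2\cdots w_{n-1}\,G(w)$.
\end{theorem}
\begin{demo}{Proof}
Put $s(\alpha,\beta)=1$ if $\alpha\prec\beta$, and $s(\alpha,\beta)=-1$ otherwise. Then
\[
R_w=\sum_{\alpha_1,\dots,\alpha_n}x_{\alpha_1}\cdots x_{\alpha_n}\prod_{c=1}^{n-1}\frac{1+w_c\,s(\alpha_c,\alpha_{c+1})}2 .
\]
Let $u_k=2^{-k}\sum x_{\alpha_1}\cdots x_{\alpha_k}\,s(\alpha_1,\alpha_2)\cdots s(\alpha_{k-1},\alpha_k)$.
Expanding the product gives
\[
R_w=2\sum_\mu u_{\gamma(\mu)}\prod_{c\notin\mu}w_c .
\]
For the words $(+,\dots,+)$ this says that $Q(z)=1+2U/(1-U)$, where $U=\sum u_kz^k$.
Hence $u_k=t_k$, and the theorem follows from $w_c^2=1$.
\end{demo}

The change of letters in this proof is the one behind Stanley's $ce$-index \cite{St}.
The connection between ribbon $Q$-functions and Eulerian posets is due to \cite{BW}.
By \eqref{eq:Gsym} we recover the fact that obvious images have equal $Q$-functions.
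Weighting the odd-indexed and the even-indexed parts of $\mu$ differently gives one more symmetry.

\begin{corollary}\label{cor:gauge}
Put $\widetilde w_c=(-1)^cw_c$. Then $R_w=R_v$ if and only if $R_{\widetilde w}=R_{\widetilde v}$.
\end{corollary}
\begin{demo}{Proof}
A contributing $\mu$ of length $l$ has $\lceil l/2\rceil$ odd parts, and $t_{\gamma(\mu)}$ has degree $l+1$ in the $t_k$.
So, up to a sign depending only on $n$, we obtain $R_{\widetilde w}$ from $R_w$ by multiplying each monomial of degree $l+1$ by $(-1)^{\lceil l/2\rceil}$.
This operation is invertible.
\end{demo}

Finally we quote two classical theorems.

\begin{lemma}[Gallai \cite{Ga}, see also \cite{GyS}]\label{lem:gallai}
Colour the edges of a complete graph with at least two vertices so that no triangle has three different colours.
Then the vertices can be partitioned into at least two nonempty classes so that at most two colours occur on the edges joining different classes.
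\end{lemma}

\begin{lemma}[Vosper \cite{Vo}]\label{lem:vosper}
Let $p$ be prime, and let $B_0,B_1\subseteq\Z/p\Z$ each have at least two elements.
If $|B_0+B_1|=|B_0|+|B_1|-1\le p-2$, then $B_0$ and $B_1$ are arithmetic progressions with the same difference.
\end{lemma}

\section{Frayed Ribbons}

Let $D$ be a frayed ribbon with $n\ge3$ cells.
It consists of cells $(i,i)$ and $(i+1,i+1)$, together with a ribbon of $n-2$ cells which starts at $(i,i+1)$.
We call the word of this ribbon the \emph{tail} of $D$ and number its letters as $w=(w_3,\dots,w_{n-1})$.
The tail determines $D$, and the tail of $D^a$ is $-w$.
For example, for $n=3,4,5$ the function $Q_D$ is respectively
\[
-4t_3,\qquad -4t_1t_3,\qquad -4(w_3w_4t_5+t_1^2t_3).
\]
The main result of this section is the conjecture of Gillespie and Salois, in a stronger form.

\begin{theorem}\label{th:frayed}
For frayed ribbons $D$ and $E$ with the same number of cells the following are equivalent.
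\begin{enumerate}
\item[(i)] $Q_D=Q_E$.
\item[(ii)] $Q_D\equiv Q_E\pmod{16\,\Omega}$.
\item[(iii)] $E=D$ or $E=D^a$.
\end{enumerate}
\end{theorem}

\begin{corollary}
For $n\ge4$ the frayed ribbons with $n$ cells have exactly $2^{n-4}$ different $Q$-functions.
\end{corollary}

To prove the theorem we first express $Q_D$ through ordinary ribbons.
We then expand it as a sum over strict partitions, and keep only the partitions with at most one part.

\begin{prop}\label{prop:frayed}
If $D$ has tail $w$, then
\begin{equation}\label{eq:fr}
Q_D=q_1R_{(+,w)}-2R_{(+,+,w)}=-4\,w_3\cdots w_{n-1}\,G(0,0,w).
\end{equation}
\end{prop}
\begin{demo}{Proof}
Fix the entry $\beta$ of the cell $(i,i+1)$, which is the only neighbour of the two diagonal cells.
The letters $\alpha\prec\beta$ are exactly $1',1,\dots,k',k$ for some $k\ge0$.
Put $A=q_1(x_1,\dots,x_k)$.
The cell $(i,i)$ contributes the factor $A$, and the cell $(i+1,i+1)$ contributes $q_1-A$.
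By \eqref{eq:euler} their product is $q_1A-2q_2(x_1,\dots,x_k)$.
Now $A$ and $q_2(x_1,\dots,x_k)$ are the contributions of a row of one cell and of two cells, respectively, placed to the left of $\beta$.
This proves the first equality.

We have $q_1R_{(+,w)}=R_{(+,+,w)}+R_{(-,+,w)}$. So Theorem~\ref{th:sum} gives
\[
Q_D=R_{(-,+,w)}-R_{(+,+,w)}=-4\,w_3\cdots w_{n-1}\,G(0,1,w).
\]
Since the smallest part of a contributing $\mu$ is odd, $G(0,1,w)=G(0,0,w)$.
\end{demo}

\begin{demo}{Proof of Theorem~\ref{th:frayed}}
By \eqref{eq:fr} and \eqref{eq:Gsym}, (iii) implies (i), and clearly (i) implies (ii).
Assume (ii). For $n\le4$ the tails have at most one letter and (iii) holds, so let $n\ge5$.

Put $F_c=P_1P_{c-1}-P_c$, so that $q_1q_{c-1}-2q_c=4F_c$ for $c\ge3$.
Substitute \eqref{eq:q} into the first formula in \eqref{eq:fr}.
Apart from the sign $(-1)^{|\Des(w)|}$, the empty partition contributes $4F_n$, and a partition $\mu\subseteq\Des(w)$ of length $l\ge1$ contributes
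\[
4(-2)^l\,P_{n-\mu_1}P_{\mu_1-\mu_2}\cdots P_{\mu_{l-1}-\mu_l}F_{\mu_l}.
\]
Therefore
\[
\tfrac14Q_D\equiv\pm\Bigl(F_n-2\sum_{c\in\Des(w)}F_cP_{n-c}\Bigr)\pmod{4\Omega}.
\]
Let $\chi_c\in\F_2$ be $1$ if the tails of $D$ and $E$ differ at position $c$, and $0$ otherwise.
Subtract the congruences for $D$ and $E$ and divide by $2$.
For some $\varepsilon\in\F_2$ we obtain, in $\Omega/2\Omega$,
\begin{equation}\label{eq:rel}
\varepsilon\,(P_1P_{n-1}+P_n)+\sum_{c=3}^{n-1}\chi_c\,(P_1P_{c-1}P_{n-c}+P_cP_{n-c})=0 .
\end{equation}

We read this relation in the basis of Lemma~\ref{lem:pairs}(ii).
Every product in \eqref{eq:rel} has distinct indices, with three exceptions:
\begin{align*}
P_1P_{c-1}P_{n-c}&=P_1P_{n-1}&&\text{if }c-1=n-c,\\
P_1P_{c-1}P_{n-c}&=P_2P_{n-2}&&\text{if }c=n-1,\\
P_cP_{n-c}&=P_n&&\text{if }c=n-c.
\end{align*}
Hence the coefficients of $P_1P_{c-1}P_{n-c}$, of $P_cP_{n-c}$ and of $P_2P_{n-2}$ give, respectively,
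\begin{align*}
\chi_c&=\chi_{n+1-c}&&(3\le c\le n-2),\\
\chi_c&=\chi_{n-c}&&(3\le c\le n-3),\\
\chi_{n-2}&=\chi_{n-1}.
\end{align*}
(When the two subscripts coincide, the first two equations hold trivially.)
For $3\le c\le n-3$ we conclude that $\chi_c=\chi_{n-c}=\chi_{c+1}$.
Together with the last equation this shows that $\chi$ is constant.
So the two tails are equal or opposite, which is (iii).
\end{demo}

\section{Ordinary Ribbons}

For $n=2,3,4,5$ the sum $G(w)$ of Theorem~\ref{th:sum} is respectively
\begin{align*}
&w_1t_1^2,\\
&t_3+w_1w_2t_1^3,\\
&(w_1+w_3)t_1t_3+w_1w_2w_3t_1^4,\\
&t_5+(w_1w_2+w_1w_4+w_3w_4)t_1^2t_3+w_1w_2w_3w_4t_1^5.
\end{align*}
In these cases $R_w$ determines $w$ up to obvious images.
Our first theorem shows that this can fail only for ribbons with a strong regularity.
For $1\le c\le n-1$ define $\tau_c\in\F_2$ to be $0$ if $w_c=w_{n-c}$, and $1$ otherwise.
Comparing the positions $c$ and $n-c$ is also the starting point of \cite{BTW}.

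\begin{theorem}\label{th:structure}
Suppose that $R_w=R_v$ and that $v$ is not an obvious image of $w$.
Then either $\tau$ is constant, or $n$ has a divisor $d$ with $1<d<n$ such that, on the positions $c$ not divisible by $d$,
\begin{enumerate}
\item[(i)] $\tau_c$ depends only on the residue of $c$ modulo $d$, and
\item[(ii)] either $\tau$ is constant, or $v$ agrees with an obvious image of $w$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:generic}
Among the $2^{n-1}$ ribbons with $n$ cells, at most $n\,2^{3n/4+1}$ share their $Q$-function with a ribbon other than their obvious images.
\end{corollary}

For prime $n$ there are no exceptions at all.

\begin{theorem}\label{th:prime}
Let $w$ and $v$ be ribbons with $n$ cells, where $n$ is prime.
Then $R_w=R_v$ if and only if $v$ is an obvious image of $w$.
\end{theorem}

For odd $n$, reversal and transposition each fix $2^{(n-1)/2}$ words and negation fixes none.
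Counting orbits, we get the following.

\begin{corollary}
If $n$ is an odd prime, there are exactly $2^{n-3}+2^{(n-3)/2}$ different ribbon Schur $Q$-functions of degree $n$.
\end{corollary}

The proofs go as follows.
Reducing \eqref{eq:q} modulo $2$ produces an edge colouring to which Gallai's theorem applies (Proposition~\ref{prop:mod2}).
This gives no information when $\tau$ is constant.
In that case we reduce modulo $4$ (Proposition~\ref{prop:mod4}) and apply Vosper's theorem.

In the rest of this section we assume $R_w=R_v$.
Let $\delta_c,\delta'_c\in\F_2$ be the indicators of $\Des(w)$ and $\Des(v)$, and put $\chi_c=\delta_c+\delta'_c$.
Then $\tau_c=\delta_c+\delta_{n-c}$, and $v$ equals $w$, $-w$, $w^r$ or $w^t$ exactly when $\chi$ equals $0$, $1$, $\tau$ or $1+\tau$, respectively.
For a partition $\lambda$ of $n$, let $N_w(\lambda)$ be the number of $\mu\subseteq\Des(w)$ such that $\gamma(\mu)$ is a rearrangement of $\lambda$.
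Formula \eqref{eq:q} becomes
\begin{equation}\label{eq:N}
R_w=(-1)^{|\Des(w)|}\sum_\lambda(-1)^{\ell(\lambda)-1}N_w(\lambda)\,q_\lambda .
\end{equation}

\begin{prop}\label{prop:mod2}
Put $\kappa(c)=(\tau_c,\chi_c)\in\F_2^2$. Then $\kappa(c)=\kappa(n-c)$.
If $i,j,k$ are positive integers with sum $n$, then two of $\kappa(i)$, $\kappa(j)$, $\kappa(k)$ are equal.
\end{prop}
\begin{demo}{Proof}
By Lemma~\ref{lem:pairs}(i), only the strict $\lambda$ remain in \eqref{eq:N} modulo $2\Gamma$, and their $q_\lambda$ form a basis.
Hence $N_w(\lambda)\equiv N_v(\lambda)\pmod 2$ for every strict $\lambda$.

For $\lambda$ with parts $c\ne n-c$ this says that $\delta_c+\delta_{n-c}=\delta'_c+\delta'_{n-c}$.
So $w$ and $v$ have the same $\tau$, and $\chi_c=\chi_{n-c}$. This proves the first claim.

For the second claim we may assume that $i,j,k$ are distinct. Let $\lambda$ have these parts.
Summing over the ordered pairs $(a,b)$ of different parts, we have in $\F_2$
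\[
N_w(\lambda)=\sum_{(a,b)}\delta_a\delta_{n-b}
=\sum_{(a,b)}\delta_a(\delta_b+\tau_b)=\sum_{(a,b)}\delta_a\tau_b .
\]
Adding the same formula for $v$, we get
\[
\chi_i(\tau_j+\tau_k)+\chi_j(\tau_i+\tau_k)+\chi_k(\tau_i+\tau_j)=0 .
\]
This means that the points $\kappa(i),\kappa(j),\kappa(k)$ of $\F_2^2$ are collinear.
A line over $\F_2$ has only two points.
\end{demo}

\begin{demo}{Proof of Theorem~\ref{th:structure}}
We use the following observation.
Suppose that on some set of positions $\kappa$ takes at most two values and $\tau$ is not constant.
Then on this set $\chi$ is a function of $\tau$, so $v$ agrees there with an obvious image of $w$.
In particular, if $\kappa$ takes at most two values in all, then $\tau$ must be constant.

Assume now that $\kappa$ takes at least three values.
In the complete graph on $\Z/n\Z$ give the edge $\{x,y\}$ the colour $\kappa(x-y)$.
Three vertices divide the cycle $\Z/n\Z$ into three arcs whose lengths have sum $n$.
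So by Proposition~\ref{prop:mod2} no triangle has three colours.
Take a partition as in Lemma~\ref{lem:gallai}, and choose two colours, red and blue, which include all colours between different classes.

Let $H$ be the subgroup generated by the $h$ for which $\kappa(h)$ is neither red nor blue. Then $H\ne0$.
The cosets of $H$ are the components of the graph formed by the edges which are neither red nor blue.
Each coset therefore lies in one class, so $H$ is a proper subgroup.
Thus $H$ consists of the multiples of a divisor $d$ of $n$ with $1<d<n$.

Outside $H$ the function $\kappa$ is red or blue, and the observation gives (ii).
If $c\notin H$ and $h$ is one of the generators, the triangle $\{0,c,c+h\}$ shows that $\kappa(c)=\kappa(c+h)$.
This gives (i).
\end{demo}

\begin{demo}{Proof of Corollary~\ref{cor:generic}}
Each $\tau$ comes from at most $2^{n/2}$ words.
Since $\tau_c=\tau_{n-c}$, for a given $d$ at most $2^{d/2+n/(2d)}\le2^{n/4+1}$ functions $\tau$ satisfy (i).
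There are fewer than $n-1$ choices of $d$, and only two constant functions.
\end{demo}

\begin{prop}\label{prop:mod4}
Assume that $n$ is odd and $w=w^r$. Then the following hold in $\F_2$.
\begin{enumerate}
\item[(i)] $\chi_{2m}=\chi_m$ for $1\le m\le(n-1)/2$.
\item[(ii)] If $i,j,k$ are distinct positive integers with sum $n$, then
\begin{equation}\label{eq:inv}
\delta_i\delta_j+\delta_j\delta_k+\delta_k\delta_i+i\delta_i+j\delta_j+k\delta_k
\end{equation}
is unchanged when $\delta$ is replaced by $\delta'$.
\end{enumerate}
\end{prop}
\begin{demo}{Proof}
By Proposition~\ref{prop:mod2} we also have $v=v^r$.
Both words have an even number of minus signs.
So with $M=N_w-N_v$, formula \eqref{eq:N} gives
\[
\sum_\lambda(-1)^{\ell(\lambda)}M(\lambda)\,q_\lambda=0 .
\]
Reversal of compositions is an involution on the sets counted by $N_w(\lambda)$ and $N_v(\lambda)$.
Its fixed points are palindromic compositions of $n$, and these consist of a middle part and $r$ pairs of equal parts.
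It follows that $M(\lambda)$ is even for strict $\lambda$; note that $M((n))=0$.

If $\lambda$ is not strict, then by Lemma~\ref{lem:pairs}(i) its term lies in $4\Gamma$, unless $\lambda$ is a rearrangement of some $(m,n-2m,m)$.
In that case $M(\lambda)\equiv\chi_m\pmod2$.
Reduce modulo $4\Gamma$, use \eqref{eq:euler}, and divide by $2$. We obtain
\begin{equation}\label{eq:mod4}
\sum_{\lambda\text{ strict}}\frac{M(\lambda)}2\,q_\lambda
+\sum_{m=1}^{(n-1)/2}\chi_m\,q_{n-2m}\sum_{s=1}^mq_{m-s}q_{m+s}\equiv0\pmod{2\Gamma}.
\end{equation}
Products with a repeated index lie in $2\Gamma$ and may be discarded.

The coefficient of $q_{2m}q_{n-2m}$ in \eqref{eq:mod4} is $\chi_{2m}+\chi_m$. This proves (i).

Now consider $q_iq_jq_k$.
In the first sum we have $N_w(\lambda)/2\equiv\delta_i\delta_j+\delta_j\delta_k+\delta_k\delta_i$, and similarly for $v$.
In the second sum the product occurs once for each choice of an odd part to serve as $n-2m$.
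If this part is $k$, the coefficient is $\chi_m=\chi_{2m}=\chi_{n-k}=\chi_k$.
So the second sum contributes $i\chi_i+j\chi_j+k\chi_k$, which proves (ii).
\end{demo}

\begin{demo}{Proof of Theorem~\ref{th:prime}}
The cases $n=2,3$ are clear from the formulas at the start of this section, so let $n\ge5$.
By Theorem~\ref{th:structure} we may assume that $\tau$ is constant, and we shall show that $v=\pm w$.
Since $n$ is odd, replacing $w$ by $\widetilde w$ changes $\tau$ into $1+\tau$.
By Corollary~\ref{cor:gauge} we may therefore assume that $w=w^r$.

For $1\le c\le n-1$ put $a_c=\delta_c+c$ and $a'_c=\delta'_c+c$ in $\F_2$. Then $a_{n-c}=a_c+1$.
The expression
\[
a_ia_j+a_ja_k+a_ka_i+a_i+a_j+a_k
\]
vanishes exactly when $a_i=a_j=a_k$.
If $i+j+k=n$, it differs from \eqref{eq:inv} by a quantity which depends only on $i,j,k$.
So for distinct $i,j,k$ with sum $n$, Proposition~\ref{prop:mod4}(ii) shows that $a_i=a_j=a_k$ implies $a'_i=a'_j=a'_k$, and hence $\chi_i=\chi_j=\chi_k$.
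Replacing each index $c$ by $n-c$, we get the same implication for sum $2n$.

From now on we read the indices modulo $n$.
We have $\chi_{-c}=\chi_c$, and thus $\chi_{2c}=\chi_c$ for all $c\ne0$ by Proposition~\ref{prop:mod4}(i).
The set $A=\{c\ne0:a_c=0\}$ contains exactly one element of each pair $\pm c$.
Split it into $A_0$ and $A_1$ according to the value of $\chi$.
If $\chi$ is not constant, both parts are nonempty.

We claim that $A_0+A_1\subseteq A$.
Let $i\in A_0$, $j\in A_1$ and $k=-i-j$.
Since $\chi_i\ne\chi_j$, we have $j\ne\pm i$, $j\ne-2i$ and $i\ne-2j$.
So $i,j,k$ are distinct and nonzero.
If $k\in A$, the implication above gives $\chi_i=\chi_j$, which is false.
Hence $i+j=-k\in A$, as claimed.

Put $B_0=A_0\cup\{0\}$ and $B_1=A_1\cup\{0\}$. Then $B_0+B_1=A\cup\{0\}$, and
\[
|B_0+B_1|=\frac{n+1}2=|B_0|+|B_1|-1\le n-2 .
\]
By Lemma~\ref{lem:vosper}, $B_0$ and $B_1$ are progressions with the same difference $e$.
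Each contains $0$ and another element, so each contains $e$ or $-e$.
Then $\chi_e$ is both $0$ and $1$, a contradiction.
Thus $\chi$ is constant and $v=\pm w$.
\end{demo}

\begin{remark}
The functions $a$ and $a'$ define two tournaments on $\Z/n\Z$ with the same cyclic triangles.
Such pairs of tournaments are studied in general in \cite{BILT}.
Vosper's theorem gives a short proof of the case needed here.
\end{remark}

\section{A twisted composition of ribbons}

Let $X$ be a ribbon with $d$ cells and $\beta$ a ribbon with $k$ cells. We define a ribbon with $kd$ cells by
\[
\beta\star X=(X,\beta_1,-X,\beta_2,X,\beta_3,-X,\dots),
\]
with $k$ blocks. In contrast to $\beta\bullet X$, every second block is negated without being reversed.

\begin{theorem}\label{th:twist}
For all ribbons $\beta$ and $X$ we have $R_{\beta\star X}=R_{\beta\star X^t}$.
\end{theorem}

\begin{corollary}\label{cor:counter}
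Let $d\ge4$, and let $X$ consist of $d-2$ plus signs followed by one minus sign.
Put $w=(+,+)\star X$ and $v=(+,+)\star X^t$.
Then $R_w=R_v$, the ribbon $w$ is indecomposable, and $v$ is not an obvious image of $w$.
Hence the conjecture of Barekat and van Willigenburg fails for ribbons with $3d$ cells.
\end{corollary}

For example, if $d=4$, then
\[
w=(+,+,-,+,-,-,+,+,+,+,-),\qquad v=(+,-,-,+,-,+,+,+,+,-,-).
\]
These are the ribbons whose row lengths, from bottom to top, are $(3,2,1,5,1)$ and $(2,1,2,5,1,1)$.

\begin{demo}{Proof of Theorem~\ref{th:twist}}
Let $B_m(X)=G(X,0,-X,0,X,\dots)$, where there are $m$ blocks.
Reversing the word which defines $B_m(X^t)$ gives the word for $B_m(X)$ if $m$ is even, and its negative if $m$ is odd.
In both cases \eqref{eq:Gsym} yields
\begin{equation}\label{eq:B}
B_m(X^t)=(-1)^{(d-1)m}B_m(X).
\end{equation}
In the sum $G(\beta\star X)$, group the strict partitions according to the set of their parts which are divisible by $d$. This gives
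\[
G(\beta\star X)=\sum_{0=c_0<c_1<\dots<c_s=k}\beta_{c_1}\cdots\beta_{c_{s-1}}
\prod_{i=1}^sB_{c_i-c_{i-1}}\bigl((-1)^{c_{i-1}}X\bigr).
\]
By \eqref{eq:B}, applied to $X$ and to $-X$, replacing $X$ by $X^t$ multiplies every term by $(-1)^{(d-1)k}$.
It multiplies the product of all the letters of $\beta\star X$ by the same sign.
Now apply Theorem~\ref{th:sum}.
\end{demo}

\begin{remark}
The case used in Corollary~\ref{cor:counter} can also be checked directly.
For any ribbons $A$ and $B$ we have $R_AR_B=R_{(A,+,B)}+R_{(A,-,B)}$. With $Y=-X$ this gives
\[
R_{(X,+,Y,+,X)}-R_{(X,-,Y,-,X)}=R_{(X,+,Y)}R_X-R_XR_{(Y,-,X)} .
\]
The right-hand side is zero, because $(Y,-,X)$ is the negative of $(X,+,Y)$.
The two words on the left are $w$ and $v^t$.
\end{remark}

\begin{demo}{Proof of Corollary~\ref{cor:counter}}
The equality is a case of Theorem~\ref{th:twist}.
The runs of equal letters in $w$ and $v$ have lengths
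\[
(d-2,\,1,\,1,\,d-2,\,d,\,1)\qquad\text{and}\qquad(1,\,d-2,\,1,\,1,\,d,\,d-2).
\]
For $d\ge4$ these sequences are neither equal nor reverses of each other.
So $v$ is not an obvious image of $w$.

Suppose that $w=\beta\circ Y$ or $w=\beta\bullet Y$, where $Y$ has $e$ cells and $1<e<3d$.
If $e=2$, the letters of $w$ in odd positions are constant or alternating.
For $d=4$ they begin with $+,-,-$.
For $d\ge5$ they begin with $+,+$, and they include a letter from the run of $d-2$ minus signs.
So $e\ge3$.

The last block of $w$ then ends with $(+,-)$.
It is not $Y^t$, for otherwise $Y$ would begin with $(+,-)$, whereas $w$ begins with $(+,+)$.
Hence $Y$ is both a prefix and a suffix of $w$.
The only proper prefixes of $w$ which end with $(+,-)$ have lengths $d-1$ and $d+1$.
The second of these is not a suffix, because the last $d+1$ letters of $w$ include only one minus sign.
Thus $Y=X$.
But the second block $-X$ begins with a minus sign, while $X$ and $X^t$ both begin with a plus sign.
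This contradiction shows that $w$ is indecomposable.
\end{demo}

We do not know whether the three products $\circ$, $\bullet$ and $\star$ together account for all equalities of ribbon Schur $Q$-functions.

\begin{thebibliography}{99}
\bibitem{BW} F.~Barekat and S.~van Willigenburg, Composition of transpositions and equality of ribbon Schur $Q$-functions, \emph{Electron. J. Combin.} \textbf{16} (2009), R110.
\bibitem{BTW} L.~J.~Billera, H.~Thomas and S.~van Willigenburg, Decomposable compositions, symmetric quasisymmetric functions and equality of ribbon Schur functions, \emph{Adv. Math.} \textbf{204} (2006), 204--240.
\bibitem{BILT} A.~Boussa\"{\i}ri, P.~Ille, G.~Lopez and S.~Thomass\'e, The $C_3$-structure of the tournaments, \emph{Discrete Math.} \textbf{277} (2004), 29--43.
\bibitem{Ga} T.~Gallai, Transitiv orientierbare Graphen, \emph{Acta Math. Acad. Sci. Hungar.} \textbf{18} (1967), 25--66.
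\bibitem{GS} M.~Gillespie and K.~Salois, Inequality of a class of near-ribbon skew Schur $Q$ functions, arXiv preprint, 2021.
\bibitem{GyS} A.~Gy\'arf\'as and G.~Simonyi, Edge colorings of complete graphs without tricolored triangles, \emph{J. Graph Theory} \textbf{46} (2004), 211--216.
\bibitem{IZ} M.~Ishikawa and J.~Zeng, The Andrews--Stanley partition function and Al-Salam--Chihara polynomials, \emph{Discrete Math.} \textbf{309} (2009), 151--175.
\bibitem{Ma} I.~G.~Macdonald, \emph{Symmetric Functions and Hall Polynomials}, 2nd ed., Oxford University Press, 1995.
\bibitem{St} R.~P.~Stanley, Flag $f$-vectors and the $cd$-index, \emph{Math. Z.} \textbf{216} (1994), 483--499.
\bibitem{Vo} A.~G.~Vosper, The critical pairs of subsets of a group of prime order, \emph{J. London Math. Soc.} \textbf{31} (1956), 200--205.
\end{thebibliography}

\end{document}
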